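\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{\mathcal{E}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\kk{{\mathfrak k}}
\newcommand\el{{\mathfrak l}}
\newcommand\n{{\mathfrak n}}
\newcommand\s{{\mathfrak s}}
\newcommand\p{\partial}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Symmetries that are not fiber-preserving]{ODE systems in any number of unknowns whose symmetries are not fiber-preserving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and Schneider described the ODEs in one or two unknowns whose symmetries cannot be made fiber-preserving. We study such systems of order $k\ge3$ in any number $m\ge2$ of unknowns. They have at most $(m-1)(m+k)+8$ symmetries, with equality exactly for the linear sections of cones over Veronese surfaces. Those with more than $\frac12m(m+3k)+3$ symmetries arise from systems of the same kind in fewer unknowns by adding linear equations. For every order $k$ and all $m\ge k+9$ we find the exact maximal symmetry dimension. It is governed by partitions into distinct triangular numbers, and the orders $4$ and $31$ are exceptional.
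\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A system of $m\ge2$ ordinary differential equations of order $k\ge3$,
\begin{equation}\label{sys}
u_k=f(x,u,u_1,\dots,u_{k-1}),\qquad u\in\C^m,
\end{equation}
has at most $d_{\max}=m^2+km+3$ independent point symmetries \cite{DKM,KT}. The maximum is attained by $u_k=0$, whose symmetries preserve the foliation $x=\mathrm{const}$. Following \cite{KS}, we call a Lie algebra of vector fields \emph{essentially point} if it preserves no foliation of codimension one, even locally. We use the same term for a system whose point symmetry algebra has this property.

Here is an example. Take unknowns $y,w^1,\dots,w^{m-1}$ and require each of them to satisfy
\begin{equation}\label{five}
9y_2^2\,u_5=30y_2y_3\,u_4+(15y_2y_4-40y_3^2)\,u_3 .
\end{equation}
The solutions are conics in the $(x,y)$-plane on which the $w^i$ are quadratic polynomials in $x,y$. This system is essentially point and has $d_{\max}-m$ symmetries.

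Kruglikov and Schneider \cite{KS} observed that essentially point systems are rare, and described all of them in one and two unknowns. They used Lie's lists of Lie algebras of vector fields on $\C^2$ and $\C^3$. No such lists exist in general dimension. This leaves two questions for arbitrary $m$: how symmetric can an essentially point system be, and what do the highly symmetric ones look like?

Let $d(m,k)$ be the largest symmetry dimension of an essentially point system \eqref{sys}. Put
\[
B=B(m,k)=(m-1)(m+k)+8,\qquad T_h=\tfrac12(h+1)(h+2).
\]
We prove three results.
\begin{itemize}
\item For all $m\ge2$ and $k\ge3$ we have $d(m,k)\le B$. Equality holds if and only if $k+1$ is triangular, and then the extremal system is unique. In order three, $d(m,3)=m^2+m+4$, again with a unique extremal system (Theorem \ref{thm1}).
\item An essentially point system with more than $\frac12m(m+3k)+3$ symmetries consists of an essentially point system in fewer unknowns and linear equations with a common scalar operator (Theorem \ref{thm2}). The coefficient $\frac12$ of $m^2$ is optimal.
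\item For every $k\ge3$ and $m\ge k+9$, the number $d(m,k)$ is given by Table \ref{tab} (Theorem \ref{thm3}).
\end{itemize}

\begin{table}[h]
\begin{tabular}{|l|l|}
\hline
Order & $d(m,k)$\\ \hline\hline
$k+1$ triangular & $(m-1)(m+k)+8$\\
$k\ge10$ triangular & $(m-1)(m+k-1)+8$\\
$k=3,4$ & $m^2+m+4$\\
$k=6$ & $m^2+4m+1$\\
$k=13$ & $m^2+11m-18$\\
$k=31$ & $m^2+28m-39$\\
all other $k$ & $(m-2)(m+k)+c(k)$\\ \hline
\end{tabular}
\medskip
\caption{Maximal symmetry dimension of essentially point systems for $m\ge k+9$.}\label{tab}
\end{table}

To define $c(k)$, consider the partitions
\begin{equation}\label{part}
k+2=T_{h_0}+\dots+T_{h_l},\qquad h_0>\dots>h_l\ge0,\quad l\ge1,
\end{equation}
and let $a$ be the least of the \emph{steps} $h_{j-1}-h_j$. The \emph{weight} of \eqref{part} is $15$ if $(h_j)=(l,\dots,1,0)$. It is $T_a+9$ for any other arithmetic progression, and $T_a+7$ in the remaining cases. Then $c(k)$ is the largest weight. For example, $c(7)=12$, $c(8)=15$ and $c(12)=10$.

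In particular, for fixed $k$ the gap $d_{\max}-d(m,k)$ grows like $m$ if $k+1$ is triangular, like $3m$ if $k=4$ or $31$, and like $2m$ otherwise.

In \S\ref{S1} we estimate the number of symmetries tangent to a foliation and construct the examples. The three theorems are proved in \S\S\ref{S2}--\ref{S4}. Earlier work and the remaining open cases are discussed in \S\ref{S5}. Appendix \ref{ApA} contains a dimension estimate for primitive algebras, and Appendix \ref{ApB} completes the orders $4$ and $31$.

\section{Symmetries along a solution}\label{S1}

All objects are complex analytic, and we work near a generic point of $J^{k-1}$. We write $M=J^0$, $\E$ for the system, and $\g$ for its point symmetry algebra. This algebra is finite-dimensional \cite{DKM}, and we shrink the domain until it stops growing.

An essentially point algebra is transitive near a generic point, since an invariant function would give an invariant foliation. The property passes to larger algebras, and to the algebra induced on the leaf space of an invariant foliation.

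\subsection{Symmetries tangent to a foliation}

Let $\gamma$ be a solution through $o\in M$, and put $N=T_oM/T_o\gamma$. Let $\el_\gamma\subset\g$ consist of the symmetries vanishing on $\gamma$. The \emph{characteristic} of $\xi\p_x+\eta\p_u$ is $Q=\eta-\xi u_1$. For a symmetry it satisfies $D^kQ=\sum f_{u_i}D^iQ$ on $\E$, where $D$ is the total derivative. Thus $Q|_\gamma$ solves the linearization of $\E$ along $\gamma$.

\begin{lemma}\label{L1}
The linear isotropy map $\el_\gamma\to\mathfrak{gl}(N)$ is injective, and $\dim\g\le km+3+\dim\el_\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma=\{u=0\}$. For a nonzero element of $\el_\gamma$, let
$Q_j=\eta_j(x,u)-\xi_{j-1}(x,u)u_1$ be the lowest homogeneous part of $Q$ in $(u,u_1)$. The lowest part of the determining equation says that $Q_j$ maps solutions of the linearized system to solutions.

Suppose $j\ge2$, and take a solution $v=a(x-x_0)^{k-1}+\dots$. Then $Q_j(v)$ vanishes at $x_0$ to order at least $j(k-1)-1\ge k$, so it is zero. Its leading coefficient gives $\xi_{j-1}(x_0,a)a=0$ for all $x_0,a$. Hence $\xi_{j-1}=0$, and then $\eta_j=0$, a contradiction.

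So $j=1$ and $Q_1=A(x)u$. The coefficient of $u_{k-1}$ in the determining equation gives
\begin{equation}\label{lax}
kA'=[f_{u_{k-1}}|_\gamma,A].
\end{equation}
Therefore $A$ does not vanish at $o$.

The stabilizer of the $(k-1)$-jet of $\gamma$ at $o$ has codimension at most $km+1$ in $\g$ and is tangent to $\gamma$. It restricts to a finite-dimensional algebra of vector fields on a line with a common zero. Such an algebra has dimension at most $2$.
\end{proof}

Now let $M\to Y$ be a submersion with fibers of dimension $p\le m$ transversal to $\gamma$. Let $\kk\subset\g$ consist of the vertical symmetries, and let $N^v\subset N$ be the image of the vertical space.

\begin{lemma}\label{L2}
We have $\dim\kk\le pk+\dim(\kk\cap\el_\gamma)\le p(m+k)$.

Suppose that $j\ge1$ symmetries project to fields on $Y$ whose characteristics along the projection of $\gamma$ are linearly independent and vanish at $o$ to order at least $k$. Then $p\ge1$ and
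\[
\dim\kk\le p(m+k)-m-j.
\]
\end{lemma}

\begin{proof}
Use coordinates $(x,y)$ on $Y$ and $w$ on the fibers. The linearized system has a $km$-dimensional solution space. Let $S$ be the subspace of solutions with zero $y$-component. The $y$-components of solutions have arbitrary $(k-1)$-jets at $o$, so $\dim S\le pk$. Under the second hypothesis, $\dim S\le pk-j$.

Restriction to $\gamma$ maps $\kk$ to $S$ with kernel $\kk\cap\el_\gamma$. By Lemma \ref{L1} this kernel embeds in $\operatorname{Hom}(N,N^v)$, which proves the first claim.

Suppose that the images of these homomorphisms span $N^v$. Let $A_i(x)$ be the corresponding matrices from the proof of Lemma \ref{L1}, and let $v_i$ be arbitrary solutions of the linearized system. The solutions $\sum A_iv_i$ lie in $S$ and realize all vertical $(k-1)$-jets, so $\dim S=pk$. Hence for $j\ge1$ the images lie in a hyperplane of $N^v$, and $\dim(\kk\cap\el_\gamma)\le(p-1)m$.
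\end{proof}

\subsection{Linear extensions and cones}\label{ext}

Let $\h$ be a Lie algebra of vector fields on $Y$. A \emph{function module} of $\h$ is a finite-dimensional space $V\ne0$ of functions such that every $Z\in\h$ has a multiplier $\psi$ with $(Z-\psi)V\subset V$. The function $\psi$ is unique up to a constant. We fix it by making the operator traceless, and then $V$ is a representation of $\h$. We identify modules that differ by a nonvanishing factor. We call $V$ \emph{immersive} if $Y\to\PP V^*$ is an immersion.

Let $\E'\colon y_k=f(x,y,\dots,y_{k-1})$ be a system in $s$ unknowns on $Y$. Let
\[
L=D^k-\sum_{i<k}a_i(x,y,\dots,y_{k-1})D^i
\]
be a scalar operator, and put $V(L)=\{v(x,y):Lv=0\text{ on }\E'\}$. The \emph{linear extension} of rank $r$ is the system
\begin{equation}\label{lin}
y_k=f,\qquad Lw=0,\qquad w\in\C^r.
\end{equation}

\begin{lemma}\label{L3}
We have $\dim V(L)\le k+s$. If equality holds, then $V(L)$ defines an immersion $Y\to\PP^{k+s-1}$. The solutions of $\E'$ are then transversal sections of the image by subspaces $\PP^{k-1}$, and they span these subspaces. The solutions of \eqref{lin} are linear sections of the cone over $Y$ with vertex $\PP^{r-1}$.
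\end{lemma}

\begin{proof}
The restriction of $V(L)$ to a solution $\gamma$ of $\E'$ lies in the $k$-dimensional kernel of $L$. For $v\in V(L)$, the field $v\p_w$ is a symmetry of the rank one extension. By Lemma \ref{L1}, if $v$ vanishes on $\gamma$ then it is determined by $dv_o$, which lies in an $s$-dimensional conormal space. This gives the bound.

In case of equality both maps are onto. So $V(L)$ realizes all $1$-jets at $o$, and $\gamma$ is cut out transversally by $s$ elements $v_i\in V(L)$. The solutions of \eqref{lin} are given by $v_1=\dots=v_s=0$ and $w=v$, with $v\in V(L)\otimes\C^r$.
\end{proof}

Conversely, let $X\subset\PP^{k+s-1}$ be an irreducible nondegenerate variety of dimension $s+1$. Its generic section by a $\PP^{k-1}$ spans that subspace, so it is determined by its $(k-1)$-jet at a generic point. These sections are therefore the solutions of a system $\E_X$ of order $k$ in $s$ unknowns. Let $L$ be the operator that annihilates the linear forms. Then $\dim V(L)=k+s$, and the projective vector fields tangent to $X$ lift to symmetries of \eqref{lin}.

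\begin{lemma}\label{L4}
Let $\h$ be an essentially point algebra on $Y$ whose elements lift to symmetries $Z+\psi\,w\p_w$ of \eqref{lin}, and let $\dim V(L)\ge2$. Then \eqref{lin} is essentially point and has at least $\dim\h+r(r+\dim V(L))$ symmetries.
\end{lemma}

\begin{proof}
The lifts, the algebra $\mathfrak{gl}(r)$ and the fields $v\p_{w^i}$ with $v\in V(L)$ span a transitive algebra of this dimension. At a generic point choose $v$ with $v=0$ and $dv\neq0$. The linear part of $v\p_{w^i}$ is nilpotent with image $\langle\p_{w^i}\rangle$, so every invariant hyperplane contains $\p_{w^i}$. An invariant foliation of codimension one would therefore descend to $Y$.
\end{proof}

The next statement treats equality in Lemma \ref{L2}.

\begin{prop}\label{P1}
Suppose that $\g$ projects to an algebra $\bar\g$ on $Y$, where $q=\dim Y\ge2$ and $p\ge1$, and that $\dim\kk=p(m+k)$. Then $\E$ is a linear extension \eqref{lin} of a system on $Y$, and $V(L)$ is an immersive function module of $\bar\g$ of dimension $k+q-1$.
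\end{prop}

\begin{proof}
By Lemma \ref{L2}, $\kk\cap\el_\gamma\simeq\operatorname{Hom}(N,N^v)$. Choose $e=\zeta\p_w$ in this algebra with $\zeta_w(o)=\mathrm{id}$. Its zero set is a section $\Sigma\supset\gamma$, which we take to be $w=0$.

Consider a nearby solution through $o$ whose $(k-1)$-jet is tangent to $\Sigma$. Along it, $\zeta$ solves the linearized system with zero initial data, so the solution lies in $\Sigma$. By \eqref{lax}, the normal linear part of $e$ remains a projector onto the vertical space along this solution. Such solutions fill an open subset of $\Sigma$, so $\zeta_w=\mathrm{id}$ on $\Sigma$. By Poincar\'e's linearization theorem with parameters we may assume $e=w\p_w$.

Invariance under $e$ shows that the equations for $y$ do not involve $w$, and that those for $w$ are linear homogeneous. The algebra $\kk$ is graded by $\operatorname{ad}e$. By Lemma \ref{L1} it has no part of positive degree, and its part of degree $0$ is isomorphic to $\mathfrak{gl}(N^v)$. This part is an analytic family of representations of $\mathfrak{gl}(p)$ on the fibers, standard at $o$. By rigidity it is constant in a suitable frame. The coefficients of the linear equations commute with it, so they are scalar, and $\E$ has the form \eqref{lin}.

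Now $\kk=\mathfrak{gl}(p)\oplus(V(L)\otimes\C^p)$, whence $\dim V(L)=m+k-p=k+q-1$. By complete reducibility, the centralizer of $\mathfrak{gl}(p)$ in $\g$ maps onto $\bar\g$. It consists of fields $Z+\psi e$, which act on $V(L)$ by $Z-\psi$. Lemma \ref{L3} shows that $V(L)$ is immersive.
\end{proof}

\subsection{Function modules in dimensions two and three}\label{mod}

Let $P_h$ be the space of polynomials in $x,y$ of degree at most $h$, so that $\dim P_h=T_h$. We use two classical results.

\smallskip
\noindent$\bullet$ \textbf{The essentially point algebras on $\C^2$} are $\mathfrak{saff}(2)\subset\mathfrak{aff}(2)\subset\mathfrak{sl}(3)$. There are $\mathfrak{aff}(2)$-invariant scalar equations of every order $k\ge4$. An $\mathfrak{sl}(3)$-invariant equation of order $k\ge3$ exists exactly when $k=5$ or $k\ge7$. See \cite[Tables 2 and 5]{O}.

\smallskip
\noindent$\bullet$ \textbf{The essentially point algebras on $\C^3$} were found by Lie; see \cite[\S2 and Appendix B]{KS}. One of them is Lie27, the action of $\mathfrak{sl}(3)$ on flags. Each of the others contains one of the following: the isometry algebra $\mathfrak{so}(3)\ltimes\C^3$ or $\mathfrak{so}(4)$; the linear action Lie29 of $\mathfrak{sl}(3)$ on $\C^3\setminus0$; or
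\[
\mathrm{Lie16}=\mathfrak{sl}(2)\ltimes\langle\p_x-\tfrac12y\p_z,\ \p_y+\tfrac12x\p_z,\ \p_z\rangle .
\]
For $a\ge1$ let $\mathrm{Lie17}_a=\mathfrak{saff}(2)\ltimes P_a\p_z$, which contains Lie16. Let $\mathrm{Lie30}_a=\mathfrak{sl}(3)\ltimes P_a\p_z$, acting on the total space of $\mathcal O_{\PP^2}(a)$. The algebras of dimension greater than $10$ are:
\begin{enumerate}
\item[(i)] $\mathfrak{saff}(3)$, $\mathfrak{aff}(3)$ and $\mathfrak{sl}(4)$;
\item[(ii)] those between $\mathrm{Lie17}_a$ and $(\mathfrak{aff}(2)\oplus\langle z\p_z\rangle)\ltimes P_a\p_z$, the latter of dimension $T_a+7$;
\item[(iii)] $\mathrm{Lie30}_a$ and $\mathrm{Lie30}_a+\langle z\p_z\rangle$, the latter of dimension $T_a+9$.
\end{enumerate}

A \emph{staircase} is a space $\bigoplus_{j=0}^lz^jP_{h_j}$ with $h_0>\dots>h_l\ge0$. It is immersive exactly when $l\ge1$.

\begin{lemma}\label{L5}
Let $V$ be a function module of $\h$.
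\begin{enumerate}
\item[(a)] If $\h\supset\mathfrak{saff}(q)$ with $q\ge2$, then $V$ consists of all polynomials up to some degree.
\item[(b)] If $\h\supset\mathrm{Lie16}$, then $V$ is a staircase. Its steps are at least $a$ if $\h\supset\mathrm{Lie17}_a$, and equal to $a$ if $\h\supset\mathrm{Lie30}_a$.
\item[(c)] Let $\h\neq\mathrm{Lie27}$ be essentially point on $\C^3$, and let $V$ be immersive. Then $\dim V$ is a sum of at least two distinct triangular numbers, or a sum of distinct squares.
\item[(d)] No essentially point algebra on $\C^3$ has an immersive function module of dimension $6$ or $33$.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $V^*$ is generated by evaluation at a point $o$, which is an eigenvector of the isotropy algebra. Its character determines the multipliers up to a change of the common factor. In particular, the multipliers can be taken to vanish on any transitive subalgebra with perfect isotropy. This applies to $\mathfrak{saff}(q)$, Lie16, $\mathrm{Lie17}_a$ and Lie29.

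(a) The translations act nilpotently, so $V$ consists of polynomials. It is stable under $\mathfrak{sl}(q)$ and under differentiation.

(b) The Heisenberg algebra acts nilpotently, so $V\subset\C[x,y,z]$. Let $S^i$ be the space of binary forms of degree $i$. Invariance under $\mathfrak{sl}(2)$ and $\p_z$ shows that $V$ is a sum of spaces $z^jS^i$. Applying $\p_x-\frac12y\p_z$ shows that the set of pairs $(j,i)$ is closed under the moves
\begin{equation}\label{moves}
(j,i)\mapsto(j,i-1),\qquad (j,i)\mapsto(j-1,i+1),
\end{equation}
whenever the entries stay nonnegative. Thus $V$ is a staircase. Invariance under $P_a\p_z$ means that the steps are at least $a$.

The characters of the isotropy of $\mathrm{Lie30}_a$ form a line. They are realized by the standard multipliers of $\mathfrak{sl}(3)$ on the plane, which vanish on $\mathrm{Lie17}_a$. So $V$ is preserved by $x(x\p_x+y\p_y+az\p_z-c)$ for some $c\in\C$. Applying this operator to $z^jx^{h_j}$ gives $h_j=c-aj$.

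(c) The case of Lie16 follows from (b). For Lie29, $V^*$ is generated by a vector fixed by the isotropy, so $V$ is a sum of spaces of ternary forms of distinct degrees. A single such space is not immersive.

For the two isometry algebras, consider the space of leading Taylor terms of elements of $V$ at $o$. It is stable under $\mathfrak{so}(3)$ and under differentiation. Hence it is a sum of spaces $\rho^jH_i$, where $\rho$ is the quadratic form and $H_i$ consists of the harmonic forms of degree $i$. The set of pairs is again closed under \eqref{moves}. Since $\dim H_i=2i+1$, the total dimension is a sum of distinct squares.

(d) Neither $6$ nor $33$ has a form listed in (c). For Lie27, $V^*$ is generated by a highest weight vector. If $V$ is immersive, its dimension is $\frac12\alpha\beta(\alpha+\beta)$ with $\alpha,\beta\ge2$, that is, one of $8,15,24,27,35,\dots$.
\end{proof}

\section{The most symmetric essentially point systems}\label{S2}

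Let $\g$ be essentially point. A maximal subalgebra containing the isotropy defines an invariant submersion $M\to Y$. The induced algebra $\bar\g=\g/\kk$ is primitive, and $q=\dim Y\ge2$. Put $p=m+1-q$. We call $\bar\g$ \emph{large} if it is $\mathfrak{saff}(q)$, $\mathfrak{aff}(q)$ or the projective algebra $\mathfrak{sl}(q+1)$. Otherwise we call it \emph{small}. In that case $q\ge3$ and $\dim\bar\g\le T_q$, by Appendix \ref{ApA}.

For large $\bar\g$ we apply Lemma \ref{L2} to four test fields. Choose affine coordinates $(x,y,z,\dots)$ in which a generic solution projects to $y=x^2+O(x^3)$, with the other coordinates $O(x^3)$. If $k\ge4$ and $q\ge3$, we also arrange $z=x^3+O(x^4)$. Let $R$ be the radial field. The leading terms of the characteristics are as follows, where the entries involving $z$ refer to the case $k\ge4$, $q\ge3$:
\begin{equation}\label{test}
\begin{array}{c|cccc}
 & y\p_x & yR & z\p_x & zR\\ \hline
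y\text{-component} & -2x^3 & -x^4 & -2x^4 & -x^5\\
z\text{-component} & -3x^4 & -2x^5 & -3x^5 & -2x^6
\end{array}
\end{equation}
All other components vanish to higher order than the $y$-component. The fields $y\p_x$ and $z\p_x$ lie in $\mathfrak{saff}(q)$, and all four lie in $\mathfrak{sl}(q+1)$.

\begin{theorem}\label{thm1}
Let $\E$ be an essentially point system of order $k\ge3$ in $m\ge2$ unknowns.
\begin{enumerate}
\item We have $\dim\g\le(m-1)(m+k)+8$. Equality holds if and only if $k+1=T_h$ for some $h$ and $\E$ is locally equivalent to $\E_X$, where $X$ is the cone with vertex $\PP^{m-2}$ over the $h$-th Veronese embedding of $\PP^2$.
\item If $k=3$, then $\dim\g\le m^2+m+4$. Equality holds if and only if $\E$ is locally equivalent to $\E_X$, where $X\subset\PP^{m+2}$ is a quadric of rank $5$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{L4}, the indicated systems are essentially point and have at least the stated number of symmetries.

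If $\bar\g$ is small, Lemma \ref{L2} gives
\begin{equation}\label{small}
\dim\g\le(m+1-q)(m+k)+T_q\le(m-2)(m+k)+10<B.
\end{equation}
The middle inequality is strict for $q>3$, because $T_{q+1}-T_q=q+2<m+k$ for $q\le m$. If $\bar\g$ is large, then
\begin{equation}\label{large}
\dim\g\le p(m+k)+q^2+2q=B-(q-2)(p+k-5).
\end{equation}

\emph{Orders $k\ge4$.} For $q\ge3$, the right side of \eqref{large} is less than $B$ unless $(k,p)$ is $(4,0)$, $(4,1)$ or $(5,0)$. Lemma \ref{L2} with the field $z\p_x$ excludes the first case and gives $\dim\g<B$ in the second. In the third, equality would require $\g=\mathfrak{sl}(q+1)$, which the field $zR$ excludes.

Hence $\dim\g\le B$, and equality forces $q=2$, $\bar\g=\mathfrak{sl}(3)$ and $\dim\kk=p(m+k)$. Proposition \ref{P1} and Lemma \ref{L5}(a) give $V(L)=P_h$ with $T_h=k+1$. Lemma \ref{L3} then identifies $\E$.

\emph{Order $k=3$, large $\bar\g$.} The field $y\p_x$ shows that $p\ge1$. If $\bar\g$ is projective, Lemma \ref{L2} with $y\p_x$ and $yR$ gives
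\[
\dim\g\le p(m+3)-m-2+q^2+2q=m^2+m+3-(q-2)(p-2).
\]
If $\bar\g$ is affine, the field $y\p_x$ alone gives a bound smaller by $q-1$. Thus $\dim\g<m^2+m+4$, except possibly when $p=1$, $q=m\ge3$ and $\bar\g=\mathfrak{sl}(q+1)$.

In that case $\dim\kk\le1$, so $\g=\mathfrak{sl}(q+1)\oplus\kk$. The ideal $\mathfrak{sl}(q+1)$ is transitive, since otherwise its orbits form an invariant foliation of codimension one. Its isotropy has codimension one in the parabolic subalgebra $\mathfrak{gl}(q)\ltimes\C^q$. As $q\ge3$, it equals $\mathfrak{sl}(q)\ltimes\C^q$, and the action is the linear one on $\C^{q+1}\setminus0$.

The position, velocity and acceleration of a generic solution are independent. Include them in a basis, and let $x,y$ be the coordinates dual to the velocity and the acceleration. The characteristic of $y\p_x$ vanishes to order exactly $3$. This contradicts Lemma \ref{L2} for the identity map of $M$.

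\emph{Order $k=3$, small $\bar\g$.} By \eqref{small}, $\dim\g\le m^2+m+4$. Equality forces $q=3$, $\dim\bar\g=10$ and $\dim\kk=p(m+3)$. By Lie's list of primitive algebras, $\bar\g$ is the conformal or the contact realization of $\mathfrak{sp}(4)$.

If $p\ge1$, Proposition \ref{P1} realizes $Y$ as part of a nondegenerate $3$-dimensional orbit in $\PP^4$. The representation $\C^4\oplus\C$ has no such orbit. So the representation is irreducible, $Y$ is the smooth quadric, and Lemma \ref{L3} identifies $\E$.

If $p=0$, the contact realization has no invariant pair of third order equations \cite[\S2.4]{KS}. The conformal one has only one. Indeed, a generic $2$-jet is conformally equivalent to the $2$-jet of a non-null line, and the dilation fixes exactly one $3$-jet over it.
\end{proof}

\begin{remark}
For $k=5$ the extremal system is \eqref{five}. When $m=2$ it has $15=d_{\max}-2$ symmetries. So there is an exception to the statement in the introduction of \cite{KS}, based on the models in \cite{KT}, that symmetry algebras of this dimension are fiber-preserving. Our arguments do not use the curvature computations behind those models.
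\end{remark}

\section{Reduction to fewer unknowns}\label{S3}

We now describe all systems with a large symmetry algebra.

\begin{theorem}\label{thm2}
Let $\E$ be a system \eqref{sys} with $\dim\g>\frac12m(m+3k)+3$. In suitable local coordinates $\E$ has the form
\begin{equation}\label{aff}
y_k=f(x,y,\dots,y_{k-1}),\qquad Lu=F(x,y,\dots,y_{k-1}),
\end{equation}
where $y\in\C^s$, $u\in\C^r$, $r=m-s>k$, and $L$ is a scalar operator as in \S\ref{ext}. The algebra $\g$ projects to an algebra $\bar\g$ of symmetries of the first subsystem. The space $V(L)$ is zero or a function module of $\bar\g$, and
\begin{equation}\label{count}
\dim\g\le\dim\bar\g+r(r+\dim V(L)).
\end{equation}
Moreover, $\g$ is essentially point if and only if it is transitive and $\bar\g$ is essentially point.
\end{theorem}

\begin{proof}
\emph{Step 1: a large simple subalgebra.} By Lemma \ref{L1}, the algebra $\el=\el_\gamma\subset\mathfrak{gl}(N)$ has dimension greater than $\frac12m(m+k)$. We claim that a Levi factor $\mathfrak m$ of $\el$ has an ideal $\s\simeq\mathfrak{sl}(p)$, $p>k$, for which $N$ is the sum of $\C^p$ and a trivial module.

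Suppose not, and let $n_i$ be the dimensions of the composition factors of $N$. The kernel of the action of $\el$ on these factors has dimension at most $\frac12(m^2-\sum n_i^2)$. The quotient is the sum of $\mathfrak m$ and a center, and the center contributes at most $1$ per factor.

The image of $\mathfrak m$ on the $i$-th factor is $\mathfrak{sl}(n_i)$ or has dimension at most $\frac12n_i(n_i+1)$; see Appendix \ref{ApA}. Call the factor \emph{full} if the image is $\mathfrak{sl}(n_i)$ and $n_i>k$. If a simple ideal acts nontrivially on a factor that is not full, charge its dimension to that factor. By our assumption, any other simple ideal acts on at least two full factors, and we charge half of its dimension to each of two. Including the center, the $i$-th factor is charged at most $\frac12n_i(n_i+k)$. Summing gives $\dim\el\le\frac12m(m+k)$, a contradiction.

\emph{Step 2: a first normal form.} A semisimple algebra of analytic vector fields is linearizable at a fixed point \cite{GS}. So there are coordinates $(x,y,w)$ in which $\s$ acts linearly on $w\in\C^p$ and trivially on $(x,y)$, with $\gamma\subset\{w=0\}$.

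Expand the equations in the $k<p$ vectors $w,\dots,w_{k-1}$. By the first fundamental theorem for $SL(p)$ \cite{W}, their invariants are constants and their $\C^p$-valued covariants are their linear combinations. Hence $\E$ has the form \eqref{lin}. In particular, $e=w\p_w$ is a symmetry.

\emph{Step 3: the symmetries.} Write $\g=\bigoplus_{j\ge-1}\g_j$ for the grading by $\operatorname{ad}e$. Lemma \ref{L1} has three consequences.
\begin{itemize}
\item We have $\g_j=0$ for $j\ge2$.
\item The part of $\g_0$ of adjoint type under $\s$ is $\s$ itself. Thus $\g_0$ is spanned by $\s$ and by fields $Z+\psi e$, with $Z,\psi$ depending on $(x,y)$.
\item The $\s$-module $\g_1$ is a sum of copies of $(\C^p)^*$. It is therefore spanned by fields $w^j(Y_i+\varphi_ie)$, with $Y_i,\varphi_i$ depending on $(x,y)$. The vectors $Y_i(o)$ are independent modulo $T_o\gamma$.
\end{itemize}

Since $[\g_1,\g_1]=0$, the fields $Y_i+\varphi_ie$ span an involutive distribution. So there is a function $\chi(x,y)$ with $Y_i\chi=\varphi_i$. Replacing $w$ by $\exp(-\chi)w$ makes all $\varphi_i$ zero, and then the $Y_i$ commute. Choose coordinates $(x,y,t)$ on $\{w=0\}$ with $Y_i=\p_{t^i}$ and $dx|_\gamma\ne0$. The form found in Step 2 still holds.

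Invariance under $w^1\p_{t^i}$ shows that $L$ and the equations for $y$ do not involve $t$ or its derivatives. It also shows that the equations for $t$ read $Lt=F(x,y,\dots,y_{k-1})$. With $u=(t,w)$ this is \eqref{aff}.

The conditions $[\g_1,\g_{-1}]\subset\g_0$ and $[\g_0,\g_1]\subset\g_1$ apply to the brackets
\begin{gather*}
[w^2\p_{t^i},v\p_{w^1}]=v_{t^i}w^2\p_{w^1},\\
[Z+\psi e,w^1\p_{t^i}]=w^1(\psi\p_{t^i}+[Z,\p_{t^i}]-\psi_{t^i}e).
\end{gather*}
They show that every symmetry has the form
\[
Z+\bigl((\psi+A)u+v\bigr)\p_u,
\]
where $Z$ is now a field on the $(x,y)$-space, $\psi$ and $v$ depend only on $(x,y)$, and $A$ is a constant matrix.

\emph{Step 4: the count.} For $Z=0$ the determining equation is $L((\psi+A)u+v)=0$ on $\E$. The coefficient of $u_{k-1}$ gives $D\psi=0$. So $\psi+A$ is constant, and it determines $v$ modulo $V(L)\otimes\C^r$. This proves \eqref{count}. Brackets with the fields $v\p_{u^i}$, $v\in V(L)$, show that $Z-\psi$ preserves $V(L)$.

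Finally, let $\g$ be transitive. The nilpotent elements of $\s$ and $\g_1$ force an invariant hyperplane at $o$ to contain all $\p_{u^i}$. So the invariant foliations of codimension one for $\g$ are the pullbacks of those for $\bar\g$.
\end{proof}

\begin{remark}
The coefficient of $m^2$ in the hypothesis cannot be lowered. In Euclidean $\C^{m+1}$, consider the curves whose curvature vector has zero $(k-2)$-nd derivative in the normal connection. They solve a system of order $k$ with at least $\frac12(m+1)(m+2)$ symmetries. Its symmetry algebra is primitive, so the conclusion of Theorem \ref{thm2} fails for it.
\end{remark}

\section{The exact maximum in every order}\label{S4}

Let $\E$ be essentially point and satisfy the hypothesis of Theorem \ref{thm2}. Then $s\ge1$, and $\dim\bar\g\le(s-1)(s+k)+8$. For $s\ge2$ this is Theorem \ref{thm1}, and for $s=1$ it follows from \S\ref{mod}. Put $\sigma=k+s-\dim V(L)\ge0$. Then \eqref{count} gives
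\begin{equation}\label{key}
\dim\g\le\dim\bar\g+r(m+k-\sigma)\le B-(s-1+\sigma)r .
\end{equation}
Now assume $m\ge k+9$. If $s\le3$, then $r\ge m-3$. If $s\ge4$, then $(s-1)r\ge3(m-4)$, because $r\ge4$. Hence
\begin{equation}\label{loss}
\begin{aligned}
s-1+\sigma\ge2\ &\Longrightarrow\ \dim\g\le B-2(m-3),\\
s-1+\sigma\ge3\ &\Longrightarrow\ \dim\g\le B-3(m-4).
\end{aligned}
\end{equation}
In this range $B-2(m-3)\ge\frac12m(m+3k)+3$. So the most symmetric systems are built from those classified in \cite{KS}:

\begin{cor}
If $m\ge k+9$, every essentially point system with more than $B-2(m-3)$ symmetries has the form \eqref{aff}, where the first subsystem is an essentially point scalar equation or pair of equations.
\end{cor}

A partition \eqref{part} exists unless $k\in\{3,4,6,10,13,21,31\}$; compare \cite{R}. For $k+2\le78$ this is checked by inspection. For $k+2\ge79$, subtract the largest $T_h$ that leaves a remainder of at least $34$. Then $h\ge8$ and the remainder is at most $h+35<T_h$, so induction applies. Thus $c(k)$ is defined wherever Table \ref{tab} uses it, and $c(k)\ge10$.

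\begin{theorem}\label{thm3}
For all $k\ge3$ and $m\ge k+9$, the number $d(m,k)$ is given by Table \ref{tab}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm1} we may assume that $k\ge4$ and that $k+1$ is not triangular.

\emph{Lower bounds.} We apply Lemma \ref{L4} to the following data.
\begin{itemize}
\item For $k=T_h$, take a scalar equation of order $k$ invariant under $\mathfrak{sl}(3)$, or under $\mathfrak{aff}(2)$ if $k=6$. The Wronskian of $P_h$ is nonzero at a generic $(k-1)$-jet, so there is a unique $L$ annihilating $P_h$. By uniqueness, the symmetries lift.
\item For $k=4$, take the equation of parabolas and $\h=\mathfrak{aff}(2)$. Let $L$ annihilate the cubic polynomials in the affine parameter. Then $V(L)\supset P_1$.
\item For $k=13$, take $\E_X$ for the flag variety $X\subset\PP^{14}$ of highest weight $(2,1)$, with $\h=\mathfrak{sl}(3)$.
\item For $k=31$, take $\E_X$ for the fourfold $X\subset\PP^{33}$ defined by $P_6+zP_1+tP_1$. It admits $(\mathfrak{sl}(3)\oplus\mathfrak{gl}(2))\ltimes(P_5\p_z+P_5\p_t)$, of dimension $54$. This algebra is essentially point by the argument of Lemma \ref{L4}.
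\item For the other $k$, take $\E_X$ for the threefold defined by the staircase of a partition \eqref{part}. It admits an algebra of type (i), (ii) or (iii) whose dimension is the weight of the partition.
\end{itemize}

\emph{Upper bounds.} Suppose that $\dim\g$ exceeds the entry of the table. For $m\ge k+9$ every entry is at least $\frac12m(m+3k)+3$, so \eqref{key} applies.

First let $k\ne4,31$. The entry is at least $B-(m+k)\ge B-2(m-3)$. By \eqref{loss}, $(s,\sigma)$ is $(1,0)$, $(1,1)$ or $(2,0)$.

If $s=1$, Lemma \ref{L5}(a) shows that $k+1-\sigma$ is triangular. So $\sigma=1$ and $k$ is triangular. Then $\dim\g\le(m-1)(m+k-1)+\dim\bar\g$, where $\dim\bar\g\le8$, and $\dim\bar\g\le6$ for $k=6$. This is the entry of the table.

If $(s,\sigma)=(2,0)$, then $\dim\g\le(m-2)(m+k)+\dim\bar\g$, and $V(L)$ is immersive of dimension $k+2$. We bound $\dim\bar\g$ in four cases.
\begin{itemize}
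\item For triangular $k\ge10$, Theorem \ref{thm1} gives $\dim\bar\g\le k+9$.
\item For $k=6$ there is no staircase of dimension $8$, so $\dim\bar\g\le10$.
\item For $k=13$, Lemma \ref{L5}(c) gives $\bar\g=\mathrm{Lie27}$, of dimension $8$.
\item For the other $k$, the list (i)--(iii) and Lemma \ref{L5}(a),(b) give $\dim\bar\g\le c(k)$.
\end{itemize}
In no case does $\dim\g$ exceed the entry.

Now let $k=4$ or $31$. The entries are $B-2m$ and $B-2m-16$, and both are at least $B-3(m-4)$. So $s-1+\sigma\le2$.

If $s=1$, then $\dim V(L)$ is a triangular number between $k-1$ and $k+1$. This forces $k=4$ and $\dim V(L)=3$. Since $\dim\bar\g\le6$, we get $\dim\g\le m^2+m+4$.

If $s=2$, then $\sigma=1$ by Lemma \ref{L5}(d). For $k=4$ there is no staircase of dimension $5$, so $\dim\bar\g\le10$ and $\dim\g\le m^2+m+4$. For $k=31$, the staircases of dimension $32$ correspond to
\[
28+3+1,\qquad 21+10+1,\qquad 15+10+6+1 .
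\]
Each has a step at most $2$. So $\dim\bar\g\le15$ and $\dim\g\le m^2+28m-45$.

If $s=3$, then $\sigma=0$ and $\dim\g\le(m-3)(m+k)+\dim\bar\g$. Proposition \ref{P2} in Appendix \ref{ApB} gives $\dim\bar\g\le16$ for $k=4$ and $\dim\bar\g\le54$ for $k=31$. These bounds yield the entries of the table.
\end{proof}

\section{Conclusion}\label{S5}

The description in \cite{KS} concerns one and two unknowns. We have shown that it also controls the most symmetric essentially point systems in many unknowns, and we have found their symmetry dimension.

Several ingredients are known. Lemma \ref{L1} also follows from the Cartan connection of \cite{DKM}, which is the tool used in \cite{KT} for symmetry gaps without any condition on foliations. Passing to a primitive quotient goes back to Lie. Function modules in the plane were classified in \cite{GKO}; see also \cite{Do}. The cone over the quadratic Veronese surface, with its rational quartics, appears in the work of Pirio and Tr\'epreau \cite{PT}.

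We have not determined $d(m,k)$ for $m<k+9$ when $k\ge4$ and $k+1$ is not triangular. For $k\neq4,31$, our examples and Theorem \ref{thm1} give $B-(m+k)\le d(m,k)<B$ in that range. Systems below the threshold of Theorem \ref{thm2} are not classified here, and we have not treated mixed orders or the real case.

\appendix

\section{Dimensions of primitive algebras}\label{ApA}

We use three standard facts.

First, a proper irreducible semisimple subalgebra of $\mathfrak{sl}(n)$ has dimension at most $\frac12n(n+1)$. This follows from the list of the smallest representations of the simple Lie algebras.

Second, by Morozov's theorem (see \cite{Dr}), a finite-dimensional primitive algebra in dimension $q$ is of one of three types: $\mathfrak a\ltimes\C^q$ with $\mathfrak a\subset\mathfrak{gl}(q)$ irreducible; the sum of two copies of a simple algebra, with diagonal isotropy; or simple, with maximal isotropy.

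Third, the least codimension of a proper subalgebra is $n-2$ for $\mathfrak{so}(n)$ with $n\ge7$, and $2l-1$ for $\mathfrak{sp}(2l)$. For $G_2,F_4,E_6,E_7,E_8$ it is $5,15,16,27,57$.

\begin{lemma}
A primitive algebra in dimension $q\ge2$ that is not large has $q\ge3$ and dimension at most $T_q$.
\end{lemma}

\begin{proof}
For $q=2$ see \S\ref{mod}. In the first type the dimension is at most $q+1+\frac12q(q+1)=T_q$, and in the second it is $2q$. For simple algebras other than $\mathfrak{sl}(n)$, the third fact gives the bound. For $n\le3$ we have $\dim\mathfrak{sl}(n)<T_3$.

For $n\ge4$, a maximal subalgebra of $\mathfrak{sl}(n)$ is parabolic or irreducible. Unless it stabilizes a line or a hyperplane, its codimension is $q\ge2(n-2)$. Then $T_q\ge(2n-3)(n-1)\ge n^2-1$.
\end{proof}

\section{Four-dimensional bases in orders 4 and 31}\label{ApB}

\begin{prop}\label{P2}
Let $\h$ be an essentially point algebra of symmetries of a system of order $k$ in three unknowns. Suppose that $V=V(L)$ is a function module of $\h$ of dimension $k+3$. Then $\dim\h\le16$ if $k=4$, and $\dim\h\le54$ if $k=31$.
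\end{prop}

By Lemma \ref{L3}, the solutions are linear sections of a fourfold $X\subset\PP V^*$. As in \S\ref{S2}, take a primitive quotient of $X$ of dimension $q=4-p$, and let $\kk\subset\h$ be the kernel.

\begin{proof}[Proof for $k=4$]
If $q=4$, the field $z\p_x$ excludes the large algebras, so $\dim\h\le15$. Let $p=1$ or $2$. We claim that $\dim\kk\le4p$.

Let $F_\xi\subset V^*$ be the affine cone over the embedded tangent space of the fiber at $\xi\in X$. It has dimension $p+1\le3$. The intersection $K$ of all the $F_\xi$ is $\h$-invariant. If $K\ne0$, projection from $K$ gives an essentially point algebra with an immersive module, either of dimension $6$ on a threefold or of dimension $5$ on a surface. Lemma \ref{L5} excludes both. So $K=0$, and four generic spaces $F_\xi$ already have zero intersection.

Perturbing four points that span the $\PP^3$ of a solution, we find a solution $\gamma=X\cap\PP\Lambda$ through four such points. An element of $\kk$ vanishing on $\gamma$ is induced by some $A\in\operatorname{End}V^*$ with $A|_\Lambda=0$. Differentiate the relation $A\xi\in F_\xi$ at a point $\xi$ of the affine cone over $\gamma$. This shows that $A$ maps the tangent space of the affine cone over $X$ into $F_\xi$. That tangent space and $\Lambda$ span $V^*$, so $\operatorname{im}A\subset F_\xi$. Hence $A=0$, and Lemma \ref{L2} proves the claim.

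For $q=2$ we get $\dim\h\le8+8$. For $q=3$ we get $\dim\h\le4+12$, unless the quotient is $\mathfrak{sl}(4)$. In that case the last three fields in \eqref{test} have independent characteristics. Lemma \ref{L2} gives $\dim\kk\le1$, so again $\dim\h\le16$.
\end{proof}

\begin{proof}[Proof for $k=31$]
Suppose $\dim\h\ge55$. By Lemma \ref{L2},
\begin{equation}\label{line}
\text{a subspace of $\h$ tangent to a line field has dimension at most }34.
\end{equation}
For $q\ge3$ this gives $\dim\h\le49$. So $q=2$ and $\dim\kk\ge47$.

Let $\n$ be the largest ideal of $\kk$ acting nilpotently on $V$. It is an ideal of $\h$ and contains $[\h,\operatorname{rad}\kk]$. We claim that $\n$ is transitive on the fibers. On the space of $\n$-orbits, $\operatorname{rad}\kk$ induces vertical fields commuting with a transitive algebra, and these form a space of dimension at most $2$. A Levi factor of $\kk$ acts faithfully on a generic fiber, so its dimension is at most $8$. If the $\n$-orbits had dimension at most one, \eqref{line} would give $\dim\kk\le2+8+34<47$.

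Thus $\kk=\n+\kk_o$, where $\kk_o$ is the isotropy at $o$. An element of $\kk_o$ with nilpotent linear part on the fiber acts nilpotently on $V$, as the filtration by vanishing order at $o$ shows. So an ideal of $\kk_o$ consisting of such elements lies in $\n$. Consequently $\dim\kk/\n\le4$, and $\dim\kk/\n\le2$ if the fibers carry an invariant line field.

Let $V_0\subset V$ be the common kernel of $\n$, and normalize $V$ so that $1\in V_0$. Then $\n$ acts by vector fields. The space $V_0$ is a function module on the plane, of dimension $T_h\le28$. Put $V_1=\{v:\n v\subset V_0\}\ne V_0$, and let $\n_1\supset[\n,\n]$ be the annihilator of $V_1$ in $\n$.

\emph{Case $\n_1=0$.} Here $\n$ is abelian, so it acts on the fibers by translations. Its elements are determined by their values on two suitable elements of $V_1$. Thus $43\le\dim\n\le2T_h$, whence $h=6$ and $\dim V/V_0=6$.

If $V\ne V_1$, take $v\notin V_1$ with $\n v\subset V_1$. The kernel of the map $\n\to V_1/V_0$, $Z\mapsto Zv$, has dimension at least $38$. It lies in the kernel of the nonzero fiberwise Hessian of $v$, contrary to \eqref{line}.

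So $V=V_1$, and $V/V_0$ is a $6$-dimensional space of sections of the dual of the translation bundle. These sections span its fiber $U\simeq\C^2$, since otherwise $\dim\n\le28$. Their leading Taylor terms form a graded $\mathfrak{sl}(2)$-submodule of $U\otimes\C[x,y]$ that is closed under differentiation. Its parts of positive degree have total dimension $4$.
\begin{itemize}
\item If $U$ is trivial, the part of degree $1$ has dimension $2$ or $4$, and any higher nonzero part has dimension at least $3$.
\item If $U$ is standard, the part of degree $1$ has dimension $1$, $3$ or $4$. The part of degree $2$ has even dimension, and any higher nonzero part has dimension at least $3$.
\end{itemize}
In both cases the module must be $U\otimes P_1$. A translation vanishing to order exactly $j$ therefore produces an element of $V_0\simeq P_6$ vanishing to order exactly $j+1$. Hence $j\le5$ and $\dim\n\le2T_5=42$, a contradiction.

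\emph{Case $\n_1\ne0$.} Since $V_1\neq V_0$, the orbits of $\n_1$ are curves. So $\dim\n\ge45$. By \eqref{line}, the algebra induced on their $3$-dimensional orbit space has dimension at least $21$. It is therefore of type (ii) or (iii) with $a\ge4$, and $\n/\n_1$ embeds in $P_a\p_z$.

The common kernel $V_2\supset V_1$ of $\n_1$ is a staircase with $l\ge1$, with steps at least $a$, and of dimension less than $34$. Hence $a\le6$ and $\dim\n_1\ge45-28=17$.

Rectify a central element of $\n_1$ to $\p_t$. Then $\n_1=W\p_t$, where $W$ is a function module on the orbit space, and the elements of $V$ are polynomials in $t$. The coefficients of $t$ in the elements of degree at most one form a function module $W'$, and $WW'\subset V_2$. In particular $\dim V_2\ge17$. An element of degree two would give an embedding of $W$ in $W'$, while forcing $\dim W'\le16$. So there is none, and
\[
\dim V_2+\dim W'=34 .
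\]
Multipliers add under products, so $W$, $W'$ and $V_2$ can be normalized simultaneously to staircases with steps at least $4$.

No staircase has dimension $33$, so $W'\supset P_1$. Also $W\supset P_5$, because $\dim W\ge17$. Hence $V_2\supset P_6$, and $\dim V_2$ is $29$ or $31$. No staircase has dimension $5$, so $V_2=P_6+zP_1$. Then $a\le5$ and $W\subset P_5+zP_0$. Therefore $\dim\n\le21+22<45$, a contradiction.
\end{proof}

\end{document}
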